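# Short Proofs of the Complexity and Algorithmic Bounds for Minimum Consistent Subsets on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minimum Consistent Subset (MCS) problem takes a connected graph with $n$ vertices, each carrying one of $c$ colors. It asks for a smallest vertex set $S$ such that every vertex finds its own color among its nearest neighbors in $S$. Banik et al. proved that MCS is NP-complete on trees and can be solved on trees in $O(2^{6c}n^6)$ time.

We give short proofs of both theorems. The hardness proof uses one type of gadget, a star. It shows that even on trees of height two, it is NP-complete to decide whether one vertex per color suffices. The algorithm consists of one recurrence and runs in $O(2^{3c}n^3)$ time. The same reduction also gives NP-completeness on interval graphs, logarithmic inapproximability on trees, and the known lower bound for trees under the Exponential Time Hypothesis.

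## 1. Introduction

A nearest neighbor classifier stores labeled training points and gives each query the label of a closest stored point. To save space and query time, Hart [1] proposed keeping only a subset that still classifies all training points correctly. Finding a smallest such subset is NP-hard in the Euclidean plane with three labels [2], and even with two [3].

We consider the problem in graph metrics. Let $G$ be a connected graph with a coloring $C$ of its vertices that uses $c$ colors. The coloring need not be proper. We write $d(u,v)$ for the hop distance. For $S\subseteq V(G)$, let $d(v,S)=\min_{u\in S}d(v,u)$ and $\mathrm{NN}(v,S)=\{u\in S: d(v,u)=d(v,S)\}$, and let $C(S)$ be the set of colors occurring in $S$.

**Definition 1 (Consistent Subset).** A set $S\subseteq V(G)$ *satisfies* a vertex $v$ if $C(v)\in C(\mathrm{NN}(v,S))$. It is *consistent* if it satisfies every vertex of $G$.

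> **Decision version of MCS**
>
> **Input:** A connected vertex-colored graph $G$ and an integer $\ell$.
>
> **Question:** Does $G$ have a consistent subset with at most $\ell$ vertices?

Banerjee et al. [4] showed that this problem is hard on general graphs with only two colors. For trees, Dey et al. [5] gave a polynomial-time algorithm when $c=2$, and Arimura et al. [6] gave one for every fixed $c$.

The central theorem of Banik et al. [8] is that MCS is NP-complete on trees; an earlier version appears in a preprint of Manna and Roy [7]. The reduction in [8] starts from MAX-2SAT. It uses variable gadgets with cubically many "stabilizer" leaves, clause gadgets with 21 vertices, and a central path. The same paper gives an $O(2^{6c}n^6)$-time dynamic program with six parameters and six cases.

The closest later work is by Ganian, Vasilakis and Wietheger [9], whose Theorem 15 is, to our knowledge, the simplest previous hardness proof. It reduces Vertex Cover to MCS on trees of treedepth at most three, and excludes $2^{o(n)}$-time algorithms under the Exponential Time Hypothesis (ETH). That construction has colors for the vertices of the input graph, and a gadget for each edge that combines fresh colors with those of the two endpoints. They also give a dynamic program over tree decompositions, using cover products, which takes $9^c n^{O(1)}$ time on trees.

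**New Results:** In Section 3 we prove NP-completeness on trees by a reduction from Exact Cover. The tree is a root with one star for each set, and the budget is the number of colors. Elements need no gadgets, since a consistent subset must contain every color anyway. Each direction of the proof takes a few lines, and the only external fact used is the NP-completeness of Exact Cover.

In Section 4 we obtain an $O(2^{3c}n^3)$-time algorithm from a single recurrence. Sections 5 and 6 draw further consequences from the reduction, including the lower bound of [9]. We do not treat the strict variant of MCS, which is also studied in [8].

Several ingredients come from earlier work. The stabilizers of [7, 8] already use the fact that selecting one leaf forces its differently colored siblings. The interval graph reduction of [8] already colors a gadget by the objects it covers and joins all gadgets through one vertex. Our observation is that these two ideas alone suffice on trees.

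In the algorithm, the child-by-child decomposition and the summary of a partial solution by a distance and a color set come from [6, 8]. The guessing of such a summary for the rest of the solution comes from [8] and is also used in [9]. We combine summaries by one algebraic operation, which removes the case analysis.

## 2. Preliminary Results

The following is immediate from Definition 1.

**Observation 2.** *Every set satisfies its own vertices. Every consistent subset contains a vertex of each color.*

**Definition 3 (Cover).** A *set system* $(U,\mathcal F)$ consists of a finite nonempty set $U$ and a family $\mathcal F$ of nonempty subsets whose union is $U$. A *cover* is a subfamily $\mathcal K\subseteq\mathcal F$ whose union is $U$. Its *weight* is $w(\mathcal K)=\sum_{F\in\mathcal K}|F|$. A cover is *exact* if its sets are pairwise disjoint, or equivalently, if $w(\mathcal K)\le |U|$.

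Exact Cover asks whether a given set system has an exact cover. It is NP-complete [10]. Our conventions lose no generality, since empty sets can be deleted and an instance with an element in no set can be rejected.

## 3. NP-hardness of MCS on Trees

Let $(U,\mathcal F)$ be a set system, and let $0$ be a new element.

> **Construction of $T$.**
>
> The colors are the elements of $U\cup\{0\}$. The root $r$ has color $0$.
>
> For each $F\in\mathcal F\cup\{\{0\}\}$, add a star $X_F$ whose center is adjacent to $r$. The star has one leaf of color $e$ for each $e\in F$. Its center receives any color from $F$.

```
                    0
      +--------+----+-----+--------+
      0        1          2        3
      |       / \        / \       |
     [0]    [1] [2]     2   3     [3]
```

*Figure 1. The tree for $\mathcal F=\{\{1,2\},\{2,3\},\{3\}\}$, with each vertex shown by its color. Brackets mark the consistent subset given by the exact cover $\{\{1,2\},\{3\}\}$.*

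**Lemma 4.** *The system $(U,\mathcal F)$ has a cover of weight at most $k$ if and only if $T$ has a consistent subset of size at most $k+1$.*

*Proof.* $(\Rightarrow)$ Given a cover $\mathcal K$, choose the stars $X_F$ with $F\in\mathcal K\cup\{\{0\}\}$, and let $S$ be the set of their leaves. Then $|S|=w(\mathcal K)+1$, and $S$ contains every color.

The center of a chosen star is satisfied by an adjacent leaf of its own color. A vertex $v$ outside the chosen stars is at distance exactly $d(v,r)+2$ from every vertex of $S$. Hence $\mathrm{NN}(v,S)=S$, and $v$ is satisfied too.

$(\Leftarrow)$ Given a consistent subset $S$, let $\mathcal K$ consist of those $F\in\mathcal F$ for which $S$ meets $X_F$. Each color $e\in U$ occurs in $S$, and it occurs only in stars $X_F$ with $e\in F$. So $\mathcal K$ is a cover.

Let $F\in\mathcal K$ and $e\in F$. The leaf of color $e$ in $X_F$ is within distance two of $S$, so $S$ has a vertex of color $e$ within distance two of this leaf. The only vertex outside $X_F$ that is this close is $r$, whose color is $0$. Thus $S$ contains every color of $F$ inside $X_F$, and so has at least $|F|$ vertices there. It also has a vertex of color $0$, which lies in none of these stars. Hence $|S|\ge w(\mathcal K)+1$. ∎

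**Theorem 5.** *MCS is NP-complete on trees, even if the tree has height two and $\ell$ equals the number of colors.*

*Proof.* Consistency can be checked by breadth-first search, so the problem is in NP. The tree $T$ is built in polynomial time and has $|U|+1$ colors. By Lemma 4 with $k=|U|$, it has a consistent subset of size at most $|U|+1$ if and only if $(U,\mathcal F)$ has an exact cover. ∎

## 4. MCS on Trees: A Parameterized Algorithm

> **MCS on Trees** (parameter: $c$)
>
> **Input:** A tree $T$ with $n$ vertices and $c$ colors.
>
> **Task:** Compute a minimum consistent subset of $T$.

Root $T$ arbitrarily. A rooted tree $R$ with root $v$ and at least two vertices can be *split* by deleting the edge from $v$ to a child $v'$. This leaves a tree $R_1$ with root $v$ and a tree $R_2$ with root $v'$. Starting from $T$, split repeatedly until only single vertices remain. We call the $2n-1$ rooted trees that occur *pieces*, and write $|R|$ for the number of vertices of $R$.

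**Intuition:** The two sides of an edge affect each other only through the distance to their closest selected vertices and the colors of those vertices. We record this information once for the inside of a piece and once for its outside.

**Definition 6 (View).** A *view* is either a pair $(\delta,A)$, where $\delta\ge 0$ is an integer and $A$ is a nonempty set of colors, or the pair $\bot=(\infty,\emptyset)$. We call its two entries its *distance* and its *colors*. The view of a vertex set $W$ from a vertex $u$ is
$$\pi(u,W)=\bigl(d(u,W),\,C(\mathrm{NN}(u,W))\bigr),\qquad \pi(u,\emptyset)=\bot .$$

For an integer $t\ge0$, put $(\delta,A)+t=(\delta+t,A)$. For views $a$ and $b$, let $a\oplus b$ be the one with the smaller distance; in a tie, keep the common distance and unite the color sets. The operation $\oplus$ is associative and commutative with identity $\bot$, and $(a\oplus b)+t=(a+t)\oplus(b+t)$. The definitions give the following two rules.

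**Observation 7.** *We have $\pi(u,W\cup W')=\pi(u,W)\oplus\pi(u,W')$. If every path from $u$ to $W$ contains $v$, then $\pi(u,W)=\pi(v,W)+d(u,v)$.*

**Definition 8 (Partial Consistent Subset).** Let $R$ be a piece with root $v$, and let $b$ be a view. A set $W\subseteq V(R)$ is *$b$-consistent in $R$* if, for every $u\in V(R)$, the color $C(u)$ is among the colors of
$$\pi(u,W)\oplus\bigl(b+d(u,v)\bigr).$$

Here $b$ stands for the view from $v$ of the vertices selected outside $R$. The $\bot$-consistent sets in $T$ are exactly the consistent subsets of $T$.

**Lemma 9.** *Let $R$ split into $R_1$ and $R_2$, with roots $v$ and $v'$. Let $W=W_1\cup W_2$ with $W_j\subseteq V(R_j)$, and put $a_1=\pi(v,W_1)$ and $a_2=\pi(v',W_2)$. For a view $b$, define*
$$b_1=b\oplus(a_2+1),\qquad b_2=(b\oplus a_1)+1. \tag{1}$$
*Then $\pi(v,W)=a_1\oplus(a_2+1)$. Moreover, $W$ is $b$-consistent in $R$ if and only if $W_j$ is $b_j$-consistent in $R_j$ for $j=1,2$.*

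*Proof.* We use Observation 7 throughout. For $u\in V(R_1)$, we have $\pi(u,W_2)=(a_2+1)+d(u,v)$. Taking $u=v$ gives the first claim. For any such $u$ it gives
$$\pi(u,W)\oplus\bigl(b+d(u,v)\bigr)=\pi(u,W_1)\oplus\bigl(b_1+d(u,v)\bigr).$$
For $u\in V(R_2)$, we have $\pi(u,W_1)=a_1+d(u,v)$ and $d(u,v)=1+d(u,v')$. Hence
$$\pi(u,W)\oplus\bigl(b+d(u,v)\bigr)=\pi(u,W_2)\oplus\bigl(b_2+d(u,v')\bigr).$$
So Definition 8 imposes the same condition on each vertex in $R$ as it does in the part containing that vertex. ∎

For a piece $R$ with root $v$, let $P(R,a,b)$ be the minimum size of a $b$-consistent set $W$ in $R$ with $\pi(v,W)=a$. The value is $\infty$ if there is no such set. The size of a minimum consistent subset is then $\min_a P(T,a,\bot)$.

If $R$ is a single vertex $v$, the only candidates for $W$ are $\{v\}$ and $\emptyset$. Thus $P(R,(0,\{C(v)\}),b)=1$ for every $b$, and $P(R,\bot,b)=0$ when $C(v)$ is a color of $b$. All other entries are $\infty$. For every larger piece, Lemma 9 gives
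$$P(R,a,b)=\min_{a_1\oplus(a_2+1)=a}\Bigl(P(R_1,a_1,b_1)+P(R_2,a_2,b_2)\Bigr), \tag{2}$$
where the minimum is over pairs of views $(a_1,a_2)$, and $b_1,b_2$ are given by (1).

**Running time of the algorithm.** We store $P(R,a,b)$ only when

- $a=\bot$ or $a$ has distance less than $|R|$, and
- $b=\bot$ or $b$ has distance at most $n-|R|$.

No other $a$ can give a finite entry, so (2) needs only the stored values of $a_1$ and $a_2$. It then refers only to stored entries. Indeed, the distance of $b_1$, if finite, is at most $\max(n-|R|,|R_2|)\le n-|R_1|$. The distance of $b_2$, if finite, is at most $\max(n-|R|+1,|R_1|)\le n-|R_2|$.

We process the pieces from small to large. To fill the table of $R$, initialize it to $\infty$, run through all triples $(a_1,a_2,b)$, and update the one entry that each triple determines. There are at most $2^{3c}\,n\,|R_1||R_2|$ triples. With color sets stored as bit vectors, each takes constant time on a RAM whose words can address the table.

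Every pair of vertices is separated by exactly one split, so the products $|R_1||R_2|$ sum to $\binom n2$, as in the usual analysis of knapsack on trees. The single-vertex tables take $O(2^{2c}n^2)$ time in total. Tracing back the minimizing choices recovers an optimal set. This proves the following theorem.

**Theorem 10.** *A minimum consistent subset of a tree with $n$ vertices and $c$ colors can be computed in $O(2^{3c}n^3)$ time.*

## 5. NP-hardness of MCS on Interval Graphs

Replacing stars by cliques recovers another theorem of [8], without the large families of small intervals used there.

> **Construction of $H$.**
>
> For each $F\in\mathcal F\cup\{\{0\}\}$, take a clique $Q_F$ with one vertex of each color in $F$. Add a vertex $r$ of color $0$ adjacent to all other vertices.

This is an interval graph. Represent each clique by copies of one interval, use disjoint intervals for different cliques, and let the interval of $r$ contain them all.

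**Theorem 11.** *MCS is NP-complete on interval graphs.*

*Proof.* As in Theorem 5, it suffices to prove Lemma 4 with $H$ in place of $T$.

$(\Rightarrow)$ For a cover $\mathcal K$, let $S$ be the union of the cliques $Q_F$ with $F\in\mathcal K\cup\{\{0\}\}$. It has $w(\mathcal K)+1$ vertices and contains every color. Each $v\notin S$ is at distance $d(v,r)+1$ from every vertex of $S$, so $S$ is consistent.

$(\Leftarrow)$ Let $S$ be consistent. By Observation 2, the sets $F\in\mathcal F$ whose cliques meet $S$ form a cover $\mathcal K$. A vertex of such a clique is within distance one of $S$ and has no neighbor of its own color, so it belongs to $S$. Counting also a vertex of color $0$, we get $|S|\ge w(\mathcal K)+1$. ∎

## 6. Inapproximability and ETH-hardness of MCS on Trees

This section uses two published results.

**(A)** For some constant $\alpha>0$, it is NP-hard to find a cover of a set system $(U,\mathcal F)$ whose number of sets is within a factor $\alpha\ln N$ of the minimum, where $N=|U|+|\mathcal F|$ [11, 12].

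**(B)** Unless the ETH fails, Vertex Cover on graphs with $q$ vertices and maximum degree three cannot be solved in $2^{o(q)}$ time [13, 14].

**Reduction.** Let $s$ be the largest size of a set in $\mathcal F$, and let $\tau$ be the minimum number of sets in a cover. Introduce new elements $z_1,\dots,z_s$. Add $z_1,\dots,z_{s-|F|}$ to each $F\in\mathcal F$, and add the new set $Z=\{z_1,\dots,z_s\}$. Let $T'$ be the tree of Section 3 for this padded system. It has $n=3+(s+1)(|\mathcal F|+1)$ vertices.

**Lemma 12.** *A minimum consistent subset of $T'$ has size $s(\tau+1)+1$. From any consistent subset $S$ of $T'$, a cover of $(U,\mathcal F)$ with at most $|S|/s$ sets can be found in polynomial time.*

*Proof.* Only $Z$ contains $z_s$. So the covers of the padded system are exactly the padded covers of $(U,\mathcal F)$ with $Z$ added. Every set now has size $s$. Both claims follow from Lemma 4, whose proof reads the cover directly from $S$. ∎

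**Theorem 13.** *On trees of height two with $n$ vertices, the following hold.*

1. *For some constant $\beta>0$, it is NP-hard to approximate MCS within a factor $\beta\ln n$.*
2. *(Ganian et al. [9]) Unless the ETH fails, MCS cannot be solved in $2^{o(n)}$ time.*

*Proof.* (1) By Lemma 12, a $\rho$-approximate consistent subset of $T'$ yields a cover with at most $\rho(\tau+2)\le3\rho\tau$ sets. Since $n\le N^3$, a factor $\rho=(\alpha/9)\ln n$ gives a cover within a factor $\alpha\ln N$ of the minimum. Now apply (A).

(2) Take a graph with $q$ vertices, maximum degree three and no isolated vertices. Let $U$ be its edge set, and for each vertex put the set of incident edges into $\mathcal F$. Then $\tau$ is the vertex cover number and $s\le3$, so $n\le4q+7$. By Lemma 12, the optimum for $T'$ determines $\tau$. Now apply (B). ∎

Trees of height two have treedepth at most three, so part 2 gives the full statement of [9, Theorem 15].

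## 7. Conclusion

On a root with attached stars, a consistent subset must contain every color and must pay for all the colors of each star it meets. This makes MCS a covering problem, and all the hardness results above follow from it. The parameterized algorithm needs only the exchange of two views across an edge.

By Theorem 13, the dependence on $c$ in Theorem 10 cannot be made subexponential unless the ETH fails. We have not tried to optimize the base of the exponential, and it would be interesting to determine its best value. Another question is whether MCS on trees has a polynomial-time $O(\log n)$-approximation.
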